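\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\newcommand{\ocn}{\odot}
\newcommand{\tim}{\rightthreetimes}
\newcommand{\bu}{\bullet}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\R}{\mathfrak R}
\newcommand{\RC}{\R\text{--}\mathsf{Contra}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\fl}{\mathsf{flat}}
\newcommand{\ct}{\mathsf{cot}}
\newcommand{\bctr}{\mathsf{bctr}}
\newcommand{\bco}{\mathsf{bco}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fC}{\mathfrak C}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fI}{\mathfrak I}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fQ}{\mathfrak Q}
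\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\sA}{\mathsf A}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sK}{\mathsf K}
\newcommand{\sL}{\mathsf L}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\boZ}{\mathbb Z}
\newcommand{\cn}[1]{\textup{(#1$^{\mathrm c}$)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}

\begin{document}

\title[Neeman's theorem over right linear topological rings]
{Neeman's flat and projective module theorem \\
over right linear topological rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\R$ be a complete, separated topological ring with a countable base
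of neighborhoods of zero formed by open right ideals. We prove that
acyclicity, contraacyclicity, and coacyclicity coincide in the exact
category of flat left $\R$-contramodules. This answers a question of
Positselski, who treated bases of two-sided ideals. We also show that
every acyclic complex in this category is built from contractible
complexes of projective contramodules by taking directed colimits twice.
Once is enough if $\R$ is topologically right coherent, but not in
general: the Govorov--Lazard theorem fails for contramodules over a
commutative ring with a countable base. Without a countable base,
Neeman's theorem itself fails for contramodules.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A theorem of Neeman~\cite[Theorem~8.6]{Neem} describes in several ways
the acyclic complexes of flat modules with flat modules of cocycles.
Among all complexes of flat modules $F^\bu$, they are the ones that
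receive only null-homotopic morphisms from complexes of projective
modules. They are also characterized by the condition
\begin{itemize}
\item[$(*)$] $F^\bu$ is a directed colimit of contractible complexes of
projectives.
\end{itemize}
The flat and projective periodicity theorem of Benson and
Goodearl~\cite{BG} is a special case. Bazzoni, Cort\'es-Izurdiaga, and
Estrada~\cite[Theorem~5.3]{BCE} added one more description: these are
the complexes of flat modules all of whose morphisms to complexes of
cotorsion modules are null-homotopic.

Positselski~\cite[Theorem~11.1]{P}, building on~\cite{Pflcc}, carried
these results over to contramodules, with weaker conditions in place
of~$(*)$. He assumed that the topological ring has a countable base of
neighborhoods of zero made of \emph{two-sided} ideals, and asked whether
\emph{right} ideals would do~\cite[Question~11.3]{P}. The latter is the
setting in which the theory of flat contramodules was
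developed~\cite{PR}. It includes, for example, the opposite ring of the
endomorphism ring of any countably generated module, in the finite
topology. Positselski and
\v S\v tov\'\i\v cek~\cite[Section~9]{PScg} obtained flat and projective
periodicity in this setting under the extra assumption of topological
right coherence.

We answer the question affirmatively, with no extra assumption. Let $\R$
be a complete, separated topological ring with a countable base of
neighborhoods of zero formed by open right ideals. For a complex of flat
left $\R$-contramodules $\fF^\bu$, Theorem~\ref{main} asserts the
equivalence of the following conditions:
\begin{itemize}
\item[\cn{i}] all morphisms into $\fF^\bu$ from complexes of projective
contramodules are null-homotopic;
\item[\cn{ii}] $\fF^\bu$ is acyclic and its contramodules of cocycles
are flat;
\item[\cn{iii}] $\fF^\bu$ lies in the closure of the contractible
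complexes of flat contramodules under extensions and directed colimits;
\item[\cn{iv}] $\fF^\bu$ is an $\aleph_1$-directed colimit of
totalizations of short exact sequences of complexes of countably
presentable flat contramodules;
\item[\cn{v}] all morphisms from $\fF^\bu$ to complexes of cotorsion
contramodules are null-homotopic;
\item[\cn{vi}] all morphisms from $\fF^\bu$ to complexes of flat
cotorsion contramodules are null-homotopic;
\item[\cn{vii}] $\fF^\bu$ is an $\aleph_1$-directed colimit of colimits
of sequences of contractible complexes of countably generated free
contramodules;
\item[\cn{viii}] the contratensor product $\N\ocn_\R\fF^\bu$ is acyclic
for every discrete right $\R$-module~$\N$.
\end{itemize}
The first six are the conditions of~\cite{P}. Condition~\cn{vii} appears
to be new even for bases of two-sided ideals. Condition~\cn{viii} is a
convenient intermediate step, and we claim no novelty for its
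equivalence with~\cn{ii}; cf.~\cite[Section~9]{PScg}.

It follows that the contraderived category of $\R$-contramodules has all
five descriptions given in~\cite{P}. Along the way we prove cotorsion
periodicity, and we show that countably presentable flat contramodules
have projective dimension at most~$1$, which
settles~\cite[Question~9.8]{Pflcc}.

One would like to go further in two directions: to replace~\cn{vii}
by Neeman's original condition~$(*)$, and to drop the countability
assumption. We prove that neither is possible in general.

Condition~$(*)$ is equivalent to the others when $\R$ is topologically
right coherent (Theorem~\ref{coherent}). However, there is a commutative
topological ring with a countable base having a flat contramodule that
is not a directed colimit of projective ones (Theorem~\ref{GL-fails}).
So the two colimits in~\cn{vii} cannot be merged into one. A
counterexample to the Govorov--Lazard theorem for contramodules was
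found earlier by Positselski, P\v r\'\i hoda, and Trlifaj~\cite{PPT},
but their ring has no countable base. We know of no earlier example with
a countable base.

With a base of cardinality~$\aleph_1$, neither of \cn{i} and~\cn{ii}
implies the other, even over a commutative ring
(Theorem~\ref{aleph-one}). This cannot be repaired by passing to a
smaller class of flat contramodules that contains the projective ones
and is closed under directed colimits. In fact, over a suitable ring a
complex satisfying~$(*)$ need not even be acyclic
(Theorem~\ref{no-repair}).

The arguments in~\cite{Pflcc,P} rest on a description of flat
contramodules as systems of flat modules over the discrete quotient
rings of~$\R$. No such description is available for right ideals. We use
instead an approximate form of Villamayor's flatness criterion. It lets
us kill any one relation in a flat contramodule modulo any one open
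right ideal. Countably many steps kill countably many relations modulo
all open right ideals, and then the relations vanish because flat
contramodules are separated.

Section~\ref{prelim} collects known facts, and the construction just
described is carried out in Section~\ref{factor}.
Sections~\ref{direct} and~\ref{converse} compare acyclicity with
contraacyclicity and coacyclicity. Condition~$(*)$ is studied in
Sections~\ref{coherent-secn} and~\ref{GL-secn}, and uncountable bases in
Section~\ref{uncountable}. The main theorem and its consequences for
triangulated categories are assembled in Section~\ref{summary}.

\section{Preliminaries on Contramodules}\label{prelim}

A \emph{topological ring} will always be complete and separated, with a
base of neighborhoods of zero formed by open right ideals. Contramodules
are left, discrete modules are right, and ``countable'' includes
``finite''. We refer to~\cite[Section~3]{P} and~\cite[Section~5]{PR} for
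the material in the next two paragraphs.

For a set $X$, let $\R[[X]]$ be the set of formal sums
$\sum_{x\in X}r_xx$ whose coefficients converge to zero in~$\R$. An
\emph{$\R$-contramodule} is a module over the monad $X\mapsto\R[[X]]$.
Contramodules form a locally presentable abelian category $\RC$. Its
projective objects are the direct summands of the \emph{free}
contramodules $\R[[X]]$, and morphisms $\R[[X]]\to\fP$ correspond to
maps $X\to\fP$. For an open right ideal $\fI$, the subgroup
$\fI\tim\fP\subset\fP$ is the image of $\fI[[\fP]]$ under the
contraaction map. One has $\fI\tim\R[[X]]=\fI[[X]]$.

The \emph{contratensor product} $\N\ocn\fP=\N\ocn_\R\fP$ with a discrete
module $\N$ is a quotient group of $\N\otimes_\R\fP$. We write $n\ocn p$
for the image of $n\otimes p$. This functor preserves colimits in both
arguments, and
\[
 \N\ocn\R[[X]]=\N^{(X)},\qquad (\R/\fI)\ocn\fP=\fP/(\fI\tim\fP).
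\]
The group $\N^+=\Hom_\boZ(\N,\mathbb Q/\boZ)$ is a contramodule, and
$\Hom^\R(\fP,\N^+)=(\N\ocn\fP)^+$. A contramodule $\fF$ is \emph{flat}
if ${-}\ocn\fF$ is exact. If the two-sided open ideals $\fI$ form a
base, this means that $\fF/(\fI\tim\fF)$ is a flat $\R/\fI$-module for
all~$\fI$ in that base. A contramodule $\fC$ is \emph{cotorsion} if
$\Ext^1(\fF,\fC)=0$ for all flat~$\fF$. The corresponding full
subcategories are $\RC_\proj$, $\RC_\fl$, $\RC^\ct$, and $\RC_\fl^\ct$.

We write $\Com$ and $\Hot$ for categories of complexes and homotopy
categories, and $\Hom^\bu$ for the complex of morphisms. Following
Becker~\cite{Bec}, a complex $B^\bu$ in an exact category with enough
projectives is \emph{contraacyclic} if $\Hom^\bu(P^\bu,B^\bu)$ is
acyclic for all complexes of projectives~$P^\bu$. \emph{Coacyclic}
complexes are defined dually. The Verdier quotients of $\Hot$ by these
two classes are denoted by $\sD^\bctr$ and~$\sD^\bco$.

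\begin{lem}\label{hom}
Let $F^\bu$ and $A^\bu$ be complexes in an abelian category.

\textup{(a)} If\/ $\Ext^1(F^i,A^i)=0$ for all~$i$, then\/
$\Ext^1_{\Com}(F^\bu,A^\bu)\simeq\Hom_{\Hot}(F^\bu,A^\bu[1])$.

\textup{(b)} If $A^\bu$ is bounded above and\/ $\Hom(F^i,A^\bu)$ is
acyclic for every~$i$, then\/ $\Hom^\bu(F^\bu,A^\bu)$ is acyclic. In
particular, bounded above acyclic complexes of contramodules are
contraacyclic.
\end{lem}

\begin{proof}
Part~(a) is~\cite[Lemma~2.4]{P}. For~(b), after a shift it suffices to
find a null-homotopy $h$ for a morphism $f\colon F^\bu\to A^\bu$. Put
$h^i=0$ for $i\gg0$ and descend. At each step $f^i-h^{i+1}d$ is a
cocycle in $\Hom(F^i,A^\bu)$, so it has the form~$dh^i$.
\end{proof}

From here to the end of Section~\ref{coherent-secn}, the ring $\R$ has a
\emph{countable} base of open right ideals
$\fI_1\supset\fI_2\supset\dotsb$. In particular, every element of
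$\R[[X]]$ has countable support.

\begin{prop}\label{known}
\textup{(a)} For a flat contramodule\/ $\fF$, the map\/
$\fF\to\varprojlim_n\fF/(\fI_n\tim\fF)$ is bijective.

\textup{(b)} The class of flat contramodules contains the projective
ones and is closed under extensions, kernels of epimorphisms, and
directed colimits.

\textup{(c)} Short exact sequences of flat contramodules are preserved
by the functors\/ $\N\ocn{-}$ and by directed colimits.

\textup{(d)} The category\/ $\RC$ is locally\/ $\aleph_1$-presentable.
Its\/ $\aleph_1$-presentable (or \emph{countably presentable}) objects
are the cokernels of morphisms between countably generated free
contramodules.

\textup{(e)} For every contramodule\/ $\fM$ there are exact sequences\/
$0\to\fC'\to\fF\to\fM\to0$ and\/ $0\to\fM\to\fC\to\fF'\to0$ with\/
$\fF$, $\fF'$ flat and\/ $\fC$, $\fC'$ cotorsion. There is a set\/
$\sS_0$ of flat contramodules such that\/ $\fC$ is cotorsion whenever\/
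$\Ext^1(\fS,\fC)=0$ for all\/ $\fS\in\sS_0$.
\end{prop}

\begin{proof}
These facts come from~\cite[Sections~5--7]{PR}. For (a)--(d),
see~\cite[Lemmas~8.1, 8.3, 8.4, 8.8, and Proposition~9.1]{Pflcc},
where only a base of right ideals is assumed. Part~(e)
is~\cite[Corollaries~7.6 and~7.8]{PR} combined with the Eklof
lemma~\cite[Lemma~4.5]{PR}.
\end{proof}

A complex of flat contramodules is \emph{pure acyclic} if it
satisfies~\cn{ii}, that is, if it is acyclic in the exact category
$\RC_\fl$. It is \emph{contratensor acyclic} if it satisfies~\cn{viii}.
By Proposition~\ref{known}(b,c), pure acyclic complexes are contratensor
acyclic. Their class contains the contractible complexes of flat
contramodules and is closed under extensions, direct summands, and
directed colimits.

\begin{lem}\label{criterion}
Let\/ $\sT$ be a set of complexes of countably presentable
contramodules. Suppose that every morphism from a complex of countably
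presentable contramodules to a complex\/ $\fM^\bu$ factorizes through a
member of\/~$\sT$. Then\/ $\fM^\bu$ is an\/ $\aleph_1$-directed colimit
of members of\/~$\sT$.
\end{lem}

\begin{proof}
Apply~\cite[Propositions~1.1 and~1.2]{P} to the category $\Com(\RC)$,
using Proposition~\ref{known}(d).
\end{proof}

\begin{lem}\label{telescope}
For a sequence of free contramodules\/ $\fP_0\to\fP_1\to\dotsb$, the
telescope sequence\/
$0\to\coprod_j\fP_j\to\coprod_j\fP_j\to\varinjlim_j\fP_j\to0$ is exact.
\end{lem}

\begin{proof}
This is known~\cite{Pproperf}. Only injectivity of the first map needs
a proof. It becomes injective after applying $(\R/\fI_n)\ocn{-}$,
which gives a telescope of abelian groups. So its kernel lies in
$\bigcap_n\fI_n\tim\coprod_j\fP_j=0$.
\end{proof}

\section{Factorization through Countable Colimits}\label{factor}

For a graded set $X=(X^i)_{i\in\boZ}$, let $D(X)$ be the contractible
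complex with the terms $D(X)^i=\R[[X^i\sqcup dX^{i-1}]]$ and the
differential $x\mapsto dx\mapsto0$. Morphisms $D(X)\to\fM^\bu$
correspond to arbitrary families of maps $X^i\to\fM^i$. So $D(X)$ is a
projective object of $\Com(\RC)$, and every complex is a quotient of
some $D(X)$.

Call a complex \emph{telescopic} if it is the colimit of a sequence
$D(Y_0)\to D(Y_1)\to\dotsb$ with all $Y_j$ countable. Call a
contramodule \emph{telescopic} if it is the colimit of a sequence of
countably generated free contramodules. Telescopic contramodules are
flat. By Lemma~\ref{telescope}, they are countably presentable and have
projective dimension at most~$1$. Telescopic complexes are pure acyclic
and have telescopic terms.

The following theorem is the source of our positive results in
Sections~\ref{direct} and~\ref{converse}.

\begin{thm}\label{factorization}
Let\/ $\fF^\bu$ be a contratensor acyclic complex of flat contramodules.
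Then every morphism to\/ $\fF^\bu$ from a complex of countably
presentable contramodules factorizes through a telescopic complex.
\end{thm}

We first adapt Villamayor's criterion~\cite[Theorem~4.23]{Lam} to
complexes of contramodules. A morphism and its contratensor product with
$\N$ are denoted by the same letter.

\begin{lem}\label{villamayor}
Let\/ $\fF^\bu$ be a contratensor acyclic complex of flat contramodules
and\/ $\pi\colon D(X)\to\fF^\bu$ an epimorphism. Let\/ $\N$ be a
discrete module, and let\/ $\xi\in\N\ocn D(X)^i$ satisfy\/ $\pi(\xi)=0$.
Then $D(X)$ has an endomorphism\/ $\phi$ with\/ $\pi\phi=\pi$ and\/
$\phi(\xi)=0$.
\end{lem}

\begin{proof}
The kernel $\fK^\bu$ of $\pi$ has flat terms. For every discrete module
$\N'$, the sequence
\[
 0\to\N'\ocn\fK^\bu\to\N'\ocn D(X)\to\N'\ocn\fF^\bu\to0
\]
is exact by Proposition~\ref{known}(c). Hence $\N'\ocn\fK^\bu$ is
acyclic.

Suppose first that $d\xi=0$. Then $\xi=\sum_{j=1}^l n_j\ocn dx_j$ with
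$n_j\in\N$ and distinct $x_j\in X^{i-1}$. Let $\N'\subset\N$ be the
submodule generated by the~$n_j$. The same formula defines a cocycle
$\xi'\in\N'\ocn D(X)^i$. As $\fF^i$ is flat, the map
$\N'\ocn\fF^i\to\N\ocn\fF^i$ is injective, so $\pi(\xi')=0$. Thus $\xi'$
is a cocycle in $\N'\ocn\fK^\bu$, and $\xi'=d\eta$ for some
$\eta\in\N'\ocn\fK^{i-1}$.

Since the $n_j$ generate $\N'$, we can write $\eta=\sum_jn_j\ocn y_j$
with $y_j\in\fK^{i-1}$. Let $\theta\colon D(X)\to\fK^\bu\subset D(X)$
send $x_j$ to $y_j$ and the other elements of $X$ to zero. Then
$\theta(\xi)=\sum_jn_j\ocn dy_j=\xi$, so $\phi=\id-\theta$ works.

In general, apply this case to $d\xi$ to get an endomorphism~$\phi'$.
Then $\phi'(\xi)$ is a cocycle annihilated by~$\pi$. A second
application gives $\phi''$, and we take $\phi=\phi''\phi'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{factorization}]
Let $f\colon\fS^\bu\to\fF^\bu$ be the given morphism. Choose
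epimorphisms $\pi\colon D(X)\to\fF^\bu$ and
$\sigma\colon D(Z)\to\fS^\bu$ with $Z$ countable. By Schanuel's lemma,
the terms of $\ker\sigma$ are countably generated contramodules. Let
$z_1,z_2,\dotsc$ be homogeneous elements generating them. Choose
$g_0\colon D(Z)\to D(X)$ with $\pi g_0=f\sigma$; then $\pi g_0(z_m)=0$
for all~$m$.

By induction on $n$, we choose endomorphisms $\phi_n$ of $D(X)$ with
$\pi\phi_n=\pi$ such that the morphisms $g_n=\phi_ng_{n-1}$ satisfy
\begin{equation}\label{small}
 g_n(z_m)\in\fI_n\tim D(X)\qquad\text{for all }m\le n.
\end{equation}
To get $\phi_n$, apply Lemma~\ref{villamayor} with $\N=\R/\fI_n$ to the
current images of $z_1,\dotsc,z_n$, one after another, and compose the
resulting endomorphisms. An element of $\N\ocn D(X)$ killed at one step
remains zero afterwards.

Supports being countable, there are countable $Y_n\subset X$ with
$g_0(D(Z))\subset D(Y_0)$ and $\phi_n(D(Y_{n-1}))\subset D(Y_n)$. Let
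$\fG^\bu$ be the colimit of
\[
 D(Y_0)\xrightarrow{\phi_1}D(Y_1)\xrightarrow{\phi_2}D(Y_2)\to\dotsb.
\]
The restrictions of $\pi$ induce a morphism $\fG^\bu\to\fF^\bu$, and
$g_0$ induces $g\colon D(Z)\to\fG^\bu$. Their composition is~$f\sigma$.

The element $g(z_m)$ is the image of $g_n(z_m)\in D(Y_n)$. For $n\ge m$,
all the coefficients of $g_n(z_m)$ lie in $\fI_n$ by~\eqref{small}.
Hence $g(z_m)\in\bigcap_n\fI_n\tim\fG^\bu$. This intersection vanishes
by Proposition~\ref{known}(a), because $\fG^\bu$ has flat terms.
Therefore $g$ factorizes through~$\sigma$, and $f$ factorizes
through~$\fG^\bu$.
\end{proof}

\begin{cor}\label{two-step}
\textup{(a)} Every contratensor acyclic complex of flat contramodules is
an\/ $\aleph_1$-directed colimit of telescopic complexes. In particular,
it is pure acyclic.

\textup{(b)} Every flat contramodule is an\/ $\aleph_1$-directed colimit
of telescopic contramodules.

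\textup{(c)} Every countably presentable flat contramodule has
projective dimension at most\/~$1$.
\end{cor}

\begin{proof}
Part~(a) follows from Theorem~\ref{factorization} and
Lemma~\ref{criterion}. For~(b), apply~(a) to the two-term complex
$\fF\xrightarrow{\id}\fF$. By~(b), a countably presentable flat
contramodule is a direct summand of a telescopic one, which gives~(c).
\end{proof}

\section{Acyclicity Implies Contraacyclicity and Coacyclicity}
\label{direct}

Here we establish the two orthogonality properties of pure acyclic
complexes.

\begin{thm}\label{orthogonal}
Let\/ $\fF^\bu$ be a pure acyclic complex of flat contramodules. Then

\textup{(a)} $\fF^\bu$ is contraacyclic;

\textup{(b)} $\Hom^\bu(\fF^\bu,\fC^\bu)$ is acyclic for every complex of
cotorsion contramodules\/~$\fC^\bu$.
\end{thm}

The next lemma is extracted from the proof of~\cite[Theorem~8.3]{P}. Its
method goes back to~\cite{Sto} and~\cite{BCE}.

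\begin{lem}\label{colimits}
Fix a complex of cotorsion contramodules\/~$\fC^\bu$. The class\/ $\sA$
of all complexes of flat contramodules\/ $\fF^\bu$ for which\/
$\Hom^\bu(\fF^\bu,\fC^\bu)$ is acyclic is closed under directed
colimits.
\end{lem}

\begin{proof}
We use~\cite[Proposition~8.1]{PS6}: in an exact category with exact
directed colimits, a class closed under extensions, cokernels of
admissible monomorphisms, and transfinitely iterated extensions is
closed under directed colimits. The exact category $\Com(\RC_\fl)$ has
exact directed colimits by Proposition~\ref{known}(b,c). The functor
$\Hom^\bu({-},\fC^\bu)$ is exact on it, which gives the first two
closure properties of~$\sA$. By Lemma~\ref{hom}(a), membership in $\sA$
amounts to the vanishing of $\Ext^1_{\Com}({-},\fC^\bu[n])$ for
all~$n$. So the Eklof lemma~\cite[Lemma~4.5]{PR} gives the third one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orthogonal}]
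Part~(b) holds for contractible complexes of flat contramodules. By
Corollary~\ref{two-step}(a) and two applications of
Lemma~\ref{colimits}, it holds for~$\fF^\bu$.

For~(a), let $f\colon\fP^\bu\to\fF^\bu$ be a morphism from a complex of
projective contramodules. Adding a complex with zero differential, we
may assume that $\fP^i=\R[[X^i]]$.

Suppose that all the sets $X^i$ are countable. By
Theorem~\ref{factorization}, $f$ factorizes through a telescopic
complex~$\fG^\bu$. Lemma~\ref{telescope} gives an exact sequence
\begin{equation}\label{tel}
 0\to D(Y)\to D(Y)\to\fG^\bu\to0
\end{equation}
with $Y$ countable. The functor $\Hom^\bu(\fP^\bu,{-})$ preserves its
exactness, and $D(Y)$ is contractible. So $\Hom^\bu(\fP^\bu,\fG^\bu)$ is
acyclic and $f$ is null-homotopic.

The general case reduces to this one, much as in~\cite[Section~5]{P}.
Call a graded subset $Y\subset X$ \emph{closed} if the contramodules
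$\R[[Y^i]]$ form a subcomplex $\fP_Y^\bu$. Unions of closed subsets are
closed, and every element of $X$ lies in a countable closed subset.
Consider the pairs $(Y,h)$, where $Y$ is closed and $h$ is a
null-homotopy of $f|_{\fP_Y^\bu}$. A homotopy can be specified, and its
defining identity checked, on the generators. So Zorn's lemma provides a
maximal pair $(Y,h)$.

If $Y\ne X$, choose a closed $Y'\supsetneq Y$ with $Y'\setminus Y$
countable, and extend $h$ by zero on the new generators. The morphism
$f-dh-hd$ on $\fP_{Y'}^\bu$ factorizes through
$\fP_{Y'}^\bu/\fP_Y^\bu$, which is a complex of countably generated free
contramodules. The induced morphism to $\fF^\bu$ has a null-homotopy.
Adding its pullback to $h$, we contradict maximality.
\end{proof}

\begin{cor}\label{periodicity}
\textup{(a)} An acyclic complex of projective contramodules with flat
contramodules of cocycles is contractible.

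\textup{(b)} The contramodules of cocycles of an acyclic complex of
cotorsion contramodules are cotorsion.
\end{cor}

\begin{proof}
For~(a), apply Theorem~\ref{orthogonal}(a) to the identity morphism.
In~(b), let $\fC^\bu$ be the complex and $\fK^i$ its cocycles. The
complex $\Hom(\fF,\fC^\bu)$ is acyclic when $\fF$ is projective. By
Lemma~\ref{colimits} and Corollary~\ref{two-step}(b), it is acyclic for
every flat~$\fF$. Now
$\Ext^1(\fF,\fK^i)\simeq H^{i+1}\Hom(\fF,\fC^\bu)=0$.
\end{proof}

\section{Contraacyclicity or Coacyclicity Implies Acyclicity}
\label{converse}

We turn to the converse of Theorem~\ref{orthogonal}.

\begin{thm}\label{converse-thm}
A complex of flat contramodules satisfying\/ \cn{i} or\/~\cn{vi} is
contratensor acyclic, and therefore pure acyclic.
\end{thm}

\begin{lem}\label{lift}
Let\/ $\fF^\bu$ be a complex of flat contramodules and\/
$\xi\in\N\ocn\fF^0$ a cocycle. Then there is a morphism\/
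$\fH^\bu\to\fF^\bu$ from a complex of telescopic contramodules such
that\/ $\xi$ is the image of a cocycle in\/ $\N\ocn\fH^0$.
\end{lem}

\begin{proof}
Put $\fH^i=0$ for $i<0$. As $\xi$ is a finite sum of elements
$n\ocn f$, it is the image of some $\tilde\xi\in\N\ocn\fH^0$ for a
morphism $\fH^0\to\fF^0$ from a finitely generated free contramodule.
Write $\fF^1=\varinjlim_\alpha\fG_\alpha$ as in
Corollary~\ref{two-step}(b). The composition $\fH^0\to\fF^1$ factorizes
through some~$\fG_\alpha$. Since $\N\ocn{-}$ preserves colimits, we can
increase $\alpha$ so that $\tilde\xi$ maps to zero in
$\N\ocn\fG_\alpha$. Put $\fH^1=\fG_\alpha$.

Suppose that $\fH^i\to\fF^i$ has been constructed for some $i\ge1$. The
composition $\fH^i\to\fF^{i+1}$ factorizes through the cokernel of
$\fH^{i-1}\to\fH^i$. This cokernel is countably presentable, so its
morphism to $\fF^{i+1}$ factorizes through a telescopic contramodule,
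which we take for~$\fH^{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse-thm}]
Fix a discrete module~$\N$. Suppose first that $\fF^\bu$
satisfies~\cn{i}. After a shift, it is enough to show that any cocycle
$\xi\in\N\ocn\fF^0$ is a coboundary. Take $\fH^\bu$ from
Lemma~\ref{lift} and an exact sequence
$0\to\fP^\bu\to D(X)\to\fH^\bu\to0$. The terms of $\fP^\bu$ are
projective, since those of $\fH^\bu$ have projective dimension at
most~$1$. Let $\fT^\bu$ be the cone of $\fP^\bu\to D(X)$. The map
$\N\ocn\fT^\bu\to\N\ocn\fH^\bu$ is a quasi-isomorphism by
Proposition~\ref{known}(c). The composition
$\fT^\bu\to\fH^\bu\to\fF^\bu$ is null-homotopic by~\cn{i}. So
$\N\ocn\fH^\bu\to\N\ocn\fF^\bu$ is zero on cohomology, and $\xi$ is a
coboundary.

Now suppose that $\fF^\bu$ satisfies~\cn{vi}. The functor
$\Hom^\R({-},\N^+)=(\N\ocn{-})^+$ is exact on $\RC_\fl$, so $\N^+$ is
cotorsion. By Proposition~\ref{known}(e), there is an acyclic complex
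\[
 \fA^\bu=(\dotsb\to\fG^{-1}\to\fG^0\to\N^+\to0)
\]
with flat cotorsion $\fG^j$ and cotorsion cocycles. Each complex
$\Hom(\fF^i,\fA^\bu)$ is acyclic, so $\Hom^\bu(\fF^\bu,\fA^\bu)$ is
acyclic by Lemma~\ref{hom}(b). The complex
$\Hom^\bu(\fF^\bu,\fG^\bu)$ is acyclic by~\cn{vi}. Hence
$\Hom^\bu(\fF^\bu,\N^+)=(\N\ocn\fF^\bu)^+$ is acyclic, and so is
$\N\ocn\fF^\bu$.

In both cases, pure acyclicity follows from
Corollary~\ref{two-step}(a).
\end{proof}

\section{Topologically Coherent Rings}\label{coherent-secn}

A discrete module is \emph{coherent} if it is finitely generated and
every morphism to it from a finitely generated discrete module has a
finitely generated kernel. The ring $\R$ is \emph{topologically right
coherent} if the open right ideals $\fI$ with $\R/\fI$ coherent form a
base; see~\cite{Roos,PScg}. Projective limits of sequences of
surjections of right Noetherian rings are examples. Over such rings,
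Neeman's condition~$(*)$ holds as stated.

\begin{thm}\label{coherent}
Let\/ $\R$ be topologically right coherent, with a countable base. Then
every pure acyclic complex of flat contramodules is a directed colimit
of complexes $D(Y)$ with $Y$ countable. Consequently, every flat
contramodule is a directed colimit of countably generated free ones.
\end{thm}

Let $\sK$ be a locally coherent Grothendieck category;
see~\cite{CB} and~\cite[Appendix~B]{Sto}. An object $F$ is
\emph{fp-injective} if $\Ext^1(C,F)=0$ for all coherent objects~$C$.
Call an object \emph{tame} if it is the union of an ascending sequence
of coherent subobjects.

\begin{lem}\label{fp-injective}
Let\/ $\sJ\subset\sK$ be a class of tame fp-injective objects closed
under countable coproducts. Assume that every coherent object embeds
into a member of\/~$\sJ$. Then every fp-injective object $F$ is a
directed colimit of members of\/~$\sJ$.
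\end{lem}

\begin{proof}
An object is tame if and only if it is countably generated and all its
finitely generated subobjects are coherent. It follows that tameness is
preserved by extensions, by quotients modulo finitely generated
subobjects, and by unions of ascending sequences. By the Eklof lemma,
$\Ext^1$ from a tame object to an fp-injective one vanishes.

Every tame object $L$ embeds into a member of $\sJ$ with a tame
cokernel. Indeed, write $L=\bigcup_iC_i$ with coherent
$0=C_0\subset C_1\subset\dotsb$, and embed $C_i/C_{i-1}$ into
$J_i\in\sJ$. As $L/C_i$ is tame, the map $C_i\to J_i$ extends to~$L$.
These extensions define a monomorphism $L\to\bigoplus_iJ_i$. Its
cokernel is the ascending union of the tame objects
$(J_1\oplus\dotsb\oplus J_n)/C_n$.

We construct a poset $S=\bigcup_nS_n$, in which every element has
finitely many predecessors, and a diagram $(J_s)_{s\in S}$ in $\sJ$ with
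compatible morphisms to~$F$. For a finite downward closed $T\subset S$,
let $L_T$ be the colimit of $(J_t)_{t\in T}$. Put $L_s=L_{\{t\mid t<s\}}$.
We will ensure that
\begin{equation}\label{latching}
 L_s\to J_s\text{ has a finitely generated kernel and a tame cokernel.}
\end{equation}
This implies that every $L_T$ is tame, by induction on~$|T|$. For if $s$
is maximal in $T$, then $L_T$ is the pushout of
$L_{T\setminus\{s\}}\leftarrow L_s\to J_s$. So it is an extension of the
cokernel in~\eqref{latching} by the quotient of $L_{T\setminus\{s\}}$
modulo a finitely generated subobject.

Start with $S_0=\varnothing$. To obtain $S_{n+1}$, adjoin to $S_n$ one
new element $s$ for each triple $(T,K,g)$ of the following kind:
$T\subset S_n$ is finite and downward closed, $K$ is a finitely
generated subobject of $\ker(L_T\to F)$, and $g\colon C\to F$ is a
morphism from a coherent object, taken from a fixed set of
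representatives. The predecessors of $s$ are the elements of~$T$. Embed
$(L_T/K)\oplus C$ into some $J_s\in\sJ$ with a tame cokernel, and extend
the morphism $(L_T/K)\oplus C\to F$ to~$J_s$. Then~\eqref{latching}
holds.

The poset $S$ is directed. The morphism $\varinjlim_sJ_s\to F$ is an
epimorphism, since every $g$ factorizes through it. It is a
monomorphism, since every finitely generated subobject of
$\ker(J_t\to F)$ is killed in some~$J_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{coherent}]
We may assume that all the modules $\R/\fI_n$ are coherent. Let $\sL$ be
the category of left exact additive functors from the abelian category
of coherent discrete modules to abelian groups. It is a locally coherent
Grothendieck category, with directed colimits computed objectwise. Its
coherent objects are the functors $h_\N=\Hom_\R(\N,{-})$, and
$\N\mapsto h_\N$ is exact~\cite{CB}.

Every exact functor $E$ is fp-injective in~$\sL$. Indeed, an extension
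of $h_\N$ by $E$ is a pushout of a sequence
$0\to h_{\N'/\N}\to h_{\N'}\to h_\N\to0$ for some $\N\subset\N'$. It
splits because $E(\N')\to E(\N'/\N)$ is surjective.

For a flat contramodule $\fF$, put $\Theta\fF={-}\ocn\fF$. The functor
$\Theta\colon\RC_\fl\to\sL$ is exact, preserves coproducts and directed
colimits, and has fp-injective values. The object $U=\Theta\R$ is the
forgetful functor. It is the union of the $h_{\R/\fI_n}$, so it is tame.
If $\N$ has $m$ generators, then $h_\N$ embeds into~$U^m$. By
Proposition~\ref{known}(a),
\[
 \Hom_\sL(U,\Theta\fF)=\varprojlim\nolimits_n(\R/\fI_n)\ocn\fF=\fF.
\]
So $\Theta$ is bijective on morphisms from free contramodules to flat
ones.

The category $\sK=\Com(\sL)$ is locally coherent, and its coherent
objects are the bounded complexes of coherent objects. Let $\fF^\bu$ be
pure acyclic. Then $\Hom_\sL(C,\Theta\fF^\bu)$ is acyclic for every
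coherent $C\in\sL$, since the cocycles of $\Theta\fF^\bu$ are
fp-injective. By Lemma~\ref{hom}(a), it follows that $\Theta\fF^\bu$ is
fp-injective in~$\sK$. The complexes $\Theta D(Y)$ with $Y$ countable
are the countable coproducts of shifts of $U\xrightarrow{\id}U$. They
form a class $\sJ$ as in Lemma~\ref{fp-injective}.

Thus $\Theta\fF^\bu=\varinjlim_s\Theta D(Y_s)$. This diagram and its
cocone come from a diagram of the complexes $D(Y_s)$ with a cocone
to~$\fF^\bu$. The resulting morphism $\varinjlim_sD(Y_s)\to\fF^\bu$ of
complexes of flat contramodules becomes an isomorphism under every
functor $(\R/\fI_n)\ocn{-}$. By Proposition~\ref{known}(a), it is an
isomorphism. For the last assertion of the theorem, use the complex
$\fF\xrightarrow{\id}\fF$.
\end{proof}

\section{Failure of the Govorov--Lazard Theorem}\label{GL-secn}

Coherence cannot be omitted from Theorem~\ref{coherent}.

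\begin{thm}\label{GL-fails}
There is a commutative topological ring\/ $\R$ with a countable base of
open ideals and a flat\/ $\R$-contramodule\/ $\fF$ that is not a
directed colimit of projective\/ $\R$-contramodules.
\end{thm}

It follows that the complex $\fF\xrightarrow{\id}\fF$ satisfies
\cn{i}--\cn{viii} but not~$(*)$. In view of Corollary~\ref{two-step}(b),
it also follows that the class of directed colimits of projective
contramodules need not be closed under directed colimits.

The example was suggested by an analogy with $C^*$-algebras, where local
approximations cannot always be organized into a directed
system~\cite{FK,BK}. The cardinal $\aleph_2$ enters through an
elementary case of the classical free set theorem.

\begin{lem}\label{free-pair}
Let\/ $\Omega$ be a set of cardinality\/ $\aleph_2$, and let
$A_\alpha\subset\Omega$ be a countable subset for each\/
$\alpha\in\Omega$. Then there are\/ $\alpha,\beta\in\Omega$ with\/
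$\alpha\notin A_\beta$ and\/ $\beta\notin A_\alpha$.
\end{lem}

\begin{proof}
Take $\Omega'\subset\Omega$ of cardinality~$\aleph_1$. Choose $\beta$
outside $\bigcup_{\alpha\in\Omega'}A_\alpha$, and then
$\alpha\in\Omega'\setminus A_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{GL-fails}]
Let $k$ be a field and $\Omega$ a set of cardinality~$\aleph_2$. The
letters $x$, $y$, $z$ denote finite subsets of~$\Omega$. Let $R$ be the
polynomial ring over $k$ in the variables $t_{xy}$, where
$x\subsetneq y$. For $n\ge0$, let $I_n\subset R$ be the ideal generated
by the elements
\begin{equation}\label{relations}
 t_{xy}t_{yz}-t_{xz},\qquad x\subsetneq y\subsetneq z,\quad |z|\ge n.
\end{equation}
Put $R_n=R/I_n$, \ $\R=\varprojlim_nR_n$, and $\fI_n=\ker(\R\to R_n)$. A
homomorphism from $R$ to a discrete ring that kills some $I_n$ extends
to a continuous homomorphism on $\R$, denoted by the same letter.

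The free modules $R_ne_x$ with $|x|\ge n$ and the maps
$e_x\mapsto t_{xy}e_y$ form a directed diagram. Its colimit $F_n$ is a
flat $R_n$-module, and $R_n\otimes_{R_{n+1}}F_{n+1}=F_n$ by cofinality.
By~\cite[Lemma~8.6(b)]{Pflcc}, any such system of flat modules comes
from a flat contramodule $\fF$, with $\fF/(\fI_n\tim\fF)=F_n$.

Suppose that $\fF=\varinjlim_s\fP_s$ with projective~$\fP_s$. Represent
each $\fP_s$ as a direct summand of a free contramodule, so that its
elements have coordinates in~$\R$. Put
$\overline P_s=\fP_s/(\fI_0\tim\fP_s)$. Then
$F_0=\varinjlim_s\overline P_s$ as a module. Choose $s_0$ and an element
of $\fP_{s_0}$ mapping to $e_\varnothing\in F_0$, and let $p_s$ be its
image in $\fP_s$ for $s\ge s_0$.

For $\alpha\in\Omega$, put $t_\alpha=t_{\varnothing\{\alpha\}}$. Since
$e_\varnothing=t_\alpha e_{\{\alpha\}}$ in $F_0$, there is
$s_\alpha\ge s_0$ such that the image of $p_{s_\alpha}$ in
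$\overline P_{s_\alpha}$ is divisible by~$t_\alpha$. The nonzero
coordinates $a_{\alpha,j}$ of $p_{s_\alpha}$ form a countable
zero-convergent family, and
\begin{equation}\label{divisible}
 a_{\alpha,j}\in t_\alpha\R+\fI_0.
\end{equation}
Each element of $\R$ is the limit of a sequence of polynomials. So there
is a countable set $A_\alpha\subset\Omega$ such that all the
$a_{\alpha,j}$ are limits of polynomials in the variables $t_{xy}$ with
$y\subset A_\alpha$.

Choose $\alpha$ and $\beta$ by Lemma~\ref{free-pair}, and fix
$s\ge s_\alpha,s_\beta$. The element $p_s$ is the image of both
$p_{s_\alpha}$ and $p_{s_\beta}$ under contramodule morphisms. So every
coordinate $c$ of $p_s$ can be written as a convergent sum in two ways,
\begin{equation}\label{two-ways}
 c=\sum\nolimits_ja_{\alpha,j}r_j=\sum\nolimits_ja_{\beta,j}r'_j,
 \qquad r_j,\,r'_j\in\R.
\end{equation}

Put $\chi(x)=1$ if $x$ contains $\alpha$ or $\beta$, and $\chi(x)=0$
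otherwise. The homomorphism $\psi\colon R\to k[u]$ given by
$\psi(t_{xy})=u^{\chi(y)-\chi(x)}$ kills~$I_0$. The rule
$e_x\mapsto u^{1-\chi(x)}$ defines a $\psi$-linear map $F_0\to k[u]$
that sends $e_\varnothing$ to~$u$. Now $e_\varnothing$ is a finite
linear combination of elements of $F_0$ whose coefficients are
coordinates of~$p_s$. Hence some coordinate $c$ of $p_s$ satisfies
\begin{equation}\label{order-one}
 \psi(c)\notin u^2k[u].
\end{equation}

Choose a polynomial $c_0$ congruent to $c$ modulo~$\fI_0$. Let $N$ be an
integer exceeding $|y|$ for all the variables $t_{xy}$ occurring
in~$c_0$. Let $\Delta$ be the family of all $y$ such that
$y\subset A_\alpha$, or $y\subset A_\beta$, or $|y|<N$. It is closed
under passing to subsets. Define $\rho\colon R\to k[u,v]$ by
\[
 \rho(t_{xy})=
 \begin{cases}
 v^{\chi(y)-\chi(x)} & \text{if } y\subset A_\beta,\\
 u^{\chi(y)-\chi(x)} & \text{if } y\in\Delta
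   \text{ and } y\not\subset A_\beta,\\
 0 & \text{if } y\notin\Delta.
 \end{cases}
\]
If $y\subset A_\alpha\cap A_\beta$, then $\chi(y)=0$ by the choice of
$\alpha$ and~$\beta$. So $\rho$ agrees with $\psi$ on the variables with
$y\subset A_\alpha$. On those with $y\subset A_\beta$, it agrees with
$\psi$ followed by the substitution of $v$ for~$u$.

If $|z|\ge N$, then $z\subset A_\alpha$, or $z\subset A_\beta$, or
$z\notin\Delta$. In each case $\rho$ kills the
element~\eqref{relations}. Thus $\rho$ kills $I_N$ and extends to~$\R$.
By continuity and~\eqref{divisible}, $\rho(a_{\alpha,j})$ is divisible
by $u$, and $\rho(a_{\beta,j})$ is divisible by~$v$. The sums
in~\eqref{two-ways} become finite under $\rho$, so $\rho(c)$ is
divisible by both $u$ and $v$, and hence by~$uv$.

Let $\psi'$ be $\rho$ followed by the substitution $v=u$. Then
$\psi'(c)\in u^2k[u]$. On the other hand, $\psi'(t_{xy})$ equals
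$\psi(t_{xy})$ for $y\in\Delta$ and vanishes otherwise. As $\Delta$ is
closed under passing to subsets, $\psi'$ kills all of~$I_0$. Therefore
\[
 \psi'(c)=\psi'(c_0)=\psi(c_0)=\psi(c),
\]
contrary to~\eqref{order-one}.
\end{proof}

\section{Uncountable Bases of Neighborhoods of Zero}\label{uncountable}

The countability assumption is necessary as well. Our first example uses
a topology in which all zero-convergent families are finite, so that
contramodules are just modules. This device is borrowed from the
counterexample in~\cite{PPT}.

\begin{thm}\label{aleph-one}
There is a commutative topological ring with a base of open ideals of
cardinality\/ $\aleph_1$ over which there exist

\textup{(a)} a contraacyclic complex of flat contramodules that does not
satisfy\/~\cn{ii};

\textup{(b)} a complex of free contramodules that satisfies\/~\cn{ii}
but is not contractible, and so does not satisfy\/~\cn{i}.
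\end{thm}

\begin{proof}
Let $V$ be a valuation domain, complete in the valuation topology, whose
value group has cofinality~$\aleph_1$. For instance, take the Hahn
series with nonnegative exponents in $\boZ^{(\omega_1)}$, ordered by the
sign of the last nonzero component. Let $Q$ be the field of fractions
of~$V$. Put $\R=V[\epsilon]/(\epsilon^2)$, with the ideals $a\R$,
$0\ne a\in V$, as a base.

Countable intersections of open ideals are open. So a zero-convergent
family has only finitely many nonzero members, and $\R$-contramodules
are the same as $\R$-modules. A module $M$ is a flat contramodule if and
only if $M/aM$ is flat over $\R/a\R$ for all $0\ne a\in V$. In
particular, every $V$-divisible module is a flat contramodule.

(a) Put $E=(Q/V)\otimes_V\R$, and let $a\in V$ be a nonzero nonunit. The
complex
\[
 0\to\R\xrightarrow{a}\R\xrightarrow{1/a}E\xrightarrow{a}E\to0
\]
is acyclic and consists of flat contramodules. It is contraacyclic by
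Lemma~\ref{hom}(b). But its module of cocycles $\R/a\R$ is not flat over
$\R/a^2\R$.

(b) Let $L_\bu$ be a free resolution of the $V$-module~$Q$. Make
$M=\bigoplus_iL_i$ an $\R$-module by letting $\epsilon$ act as the
differential. For $a\ne0$, the complex $L_\bu/aL_\bu$ is a free
resolution of $Q/aQ=0$ over $V/aV$, so it is contractible. Hence $M/aM$
is projective over $\R/a\R$, and $M$ is a flat contramodule. It is not
projective, because $\ker\epsilon/\operatorname{im}\epsilon=Q$ on~$M$.

There is an exact sequence $0\to M\to\R\otimes_VM\to M\to0$, whose first
map takes $m\in L_i$ to
$(-1)^i(\epsilon\otimes m-1\otimes\epsilon m)$. Its middle term is free.
Splicing copies of this sequence gives the desired complex.
\end{proof}

One might blame Theorem~\ref{aleph-one} on the class of flat
contramodules being too large. The second example shows that the
difficulty is present already for directed colimits of projectives.

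\begin{thm}\label{no-repair}
There is a commutative topological ring over which there exist

\textup{(a)} a directed colimit of contractible complexes of projective
contramodules that is not acyclic;

\textup{(b)} a contraacyclic complex whose terms are directed colimits
of projective contramodules and which has a nonflat contramodule of
cocycles.
\end{thm}

Over this ring, then, let $\sF$ be any class of flat contramodules
containing all directed colimits of projectives. By~(b), some
contraacyclic complex with terms in $\sF$ has cocycles outside~$\sF$.

\begin{proof}
Let $R$ be a commutative ring with a flat module $F$ of projective
dimension at least~$3$. By Osofsky's theorem~\cite{Os}, an ideal of a
valuation domain that needs exactly $\aleph_2$ generators will do. Let
$B_\bu\to F$ be a free resolution. Then $Z=\ker(B_1\to B_0)$ is not
projective.

Give $W=\Hom_R(Z,R)$ the topology of pointwise convergence. Put
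$\R=R\oplus R\epsilon\oplus W$, where $R\epsilon\oplus W$ is an ideal
with zero square and $W$ is open. The annihilators in $W$ of the finite
subsets of $Z$ form a base of open ideals, and $\R$ is complete and
separated.

Let $\Phi$ be the left adjoint to the forgetful functor from
$\R$-contramodules to $R$-modules, so that $\Phi(R^{(X)})=\R[[X]]$.
Since $W[[X]]=\Hom_R(Z,R^{(X)})$, for free $R$-modules $B$ there is a
natural decomposition
\[
 \Phi B=B\oplus B\epsilon\oplus\Hom_R(Z,B).
\]
Let $\iota\in\Hom_R(Z,B_1)\subset\Phi B_1$ be the inclusion.

(a) By Neeman's theorem, the augmented complex $B_\bu\to F$ is a
directed colimit of contractible complexes of projective $R$-modules.
The functor $\Phi$ preserves colimits and projectivity, so the complex
$\Phi B_\bu\to\Phi F$ satisfies~$(*)$. The element $\iota$ is a cocycle
in it. If it were a coboundary, the surjection $B_2\to Z$ would split.

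(b) By the Govorov--Lazard theorem for $R$-modules, $\Phi F$ is a
directed colimit of free contramodules. Extend the exact sequence
$\Phi B_1\to\Phi B_0\to\Phi F\to0$ to an augmented free resolution
of~$\Phi F$. This complex is contraacyclic by Lemma~\ref{hom}(b). One of
its contramodules of cocycles is
\[
 \fY=\ker(\Phi B_1\to\Phi B_0)=Z\oplus Z\epsilon\oplus\Hom_R(Z,Z),
\]
and $\iota\in\fY$ is the identity map of~$Z$.

Suppose that $\fY$ is flat. Then $\fY/(W\tim\fY)$ is flat over
$R[\epsilon]/(\epsilon^2)$. As $\epsilon\iota=0$, we get
$\iota\in\epsilon\fY+W\tim\fY$. Here $\epsilon\fY=Z\epsilon$, while
$W\tim\fY$ consists of the endomorphisms $z\mapsto\sum_jw_j(z)z_j$ of
$Z$, with $z_j\in Z$ and $w_j\to0$ in~$W$. Every such endomorphism
factorizes through a free $R$-module. So $Z$ is projective, a
contradiction.
\end{proof}

\section{The Main Theorem and the Contraderived Category}\label{summary}

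We return to rings with a countable base and combine the preceding
results.

\begin{thm}\label{main}
Let\/ $\R$ be a complete, separated topological ring with a countable
base of neighborhoods of zero formed by open right ideals. For any
complex of flat left\/ $\R$-contramodules\/ $\fF^\bu$, the conditions\/
\cn{i}--\cn{viii} of the introduction are equivalent. If\/ $\R$ is
topologically right coherent, they are also equivalent to\/~$(*)$.
\end{thm}

\begin{proof}
The implications \cn{vii}$\,\Rightarrow\,$\cn{iii} and
\cn{v}$\,\Rightarrow\,$\cn{vi} are trivial. The implications
\cn{iii}$\,\Rightarrow\,$\cn{ii}$\,\Rightarrow\,$\cn{viii} were noted
after Proposition~\ref{known}, and \cn{viii}$\,\Rightarrow\,$\cn{vii} is
Corollary~\ref{two-step}(a). By Theorem~\ref{orthogonal}, \cn{ii}
implies \cn{i} and~\cn{v}. By Theorem~\ref{converse-thm}, each of \cn{i}
and \cn{vi} implies~\cn{viii}.

Totalizations of short exact sequences of complexes of flat
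contramodules are contratensor acyclic by Proposition~\ref{known}(c). So
\cn{iv} implies~\cn{viii}. Conversely, a telescopic complex $\fG^\bu$ is
a termwise split subcomplex of the totalization of~\eqref{tel}, with a
contractible quotient. Hence it is a direct summand of that
totalization. Now \cn{viii}$\,\Rightarrow\,$\cn{iv} follows from
Theorem~\ref{factorization} and Lemma~\ref{criterion}.

Finally, $(*)$ always implies~\cn{iii}, and in the coherent case \cn{ii}
implies $(*)$ by Theorem~\ref{coherent}.
\end{proof}

By Proposition~\ref{known}(e), the exact category $\RC_\fl$ has enough
injectives and the exact category $\RC^\ct$ has enough projectives. In
both cases these are the flat cotorsion contramodules. The next result
extends~\cite[Corollary~11.2]{P} to bases of right ideals.

\begin{cor}\label{five}
For\/ $\R$ as in Theorem~\ref{main}, one has
\[
 \sD^\bctr(\RC_\fl)=\sD(\RC_\fl)=\sD^\bco(\RC_\fl),
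\]
and the inclusion functors induce triangulated equivalences
\begin{gather*}
 \Hot(\RC_\proj)\simeq\sD(\RC_\fl)\simeq\sD^\bctr(\RC),\\
 \Hot(\RC_\fl^\ct)\simeq\sD(\RC_\fl),\\
 \Hot(\RC_\fl^\ct)\simeq\sD^\bctr(\RC^\ct)\simeq\sD^\bctr(\RC).
\end{gather*}
\end{cor}

\begin{proof}
The equalities restate the equivalence of \cn{i}, \cn{ii}, and~\cn{vi}.
Each of the functors from $\Hot(\RC_\proj)$ or $\Hot(\RC_\fl^\ct)$ to a
quotient category in which its objects are projective or injective is
fully faithful, by the definition of contraacyclicity or coacyclicity.
For essential surjectivity we use two kinds of resolutions.

(A) Every complex $\fM^\bu$ receives a morphism $\fP^\bu\to\fM^\bu$ from
a complex of projectives with a contraacyclic
cone~\cite[Corollary~7.4]{PS4}. If $\fM^\bu$ has flat terms, the cone is
pure acyclic by Theorem~\ref{main}. This proves the first line of
equivalences.

(B) Every complex of flat contramodules $\fF^\bu$ admits a morphism to a
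complex of flat cotorsion contramodules with a pure acyclic cone. To see
this, we argue as in~\cite[Section~8]{P}. Let $\sS$ be the set of all
shifts of the complexes $\fS\xrightarrow{\id}\fS$ with
$\fS\in\sS_0\cup\{\R\}$. Its right $\Ext^1$-orthogonal in $\Com(\RC)$
consists of all complexes of cotorsion
contramodules~\cite[Lemma~2.3]{P}. Every complex embeds into such a
complex by Proposition~\ref{known}(e). Every complex is also a quotient
of some $D(X)$, which is a transfinitely iterated extension of members
of~$\sS$.

Under these conditions, the Eklof--Trlifaj theorem in the form
of~\cite[Corollary~3.6 and Theorem~4.8]{PR} gives an exact sequence
$0\to\fF^\bu\to\fG^\bu\to\fH^\bu\to0$. Here $\fG^\bu$ has cotorsion
terms, and $\fH^\bu$ is a direct summand of a transfinitely iterated
extension of members of~$\sS$. So $\fH^\bu$ is a pure acyclic complex of
flat contramodules, and $\fG^\bu$ has flat terms. This proves~(B) and
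the second line.

For the third line, let $\fC^\bu$ be a complex of cotorsion
contramodules. Consider morphisms $\fP^\bu\to\fG^\bu$ with a pure
acyclic cone, where $\fP^\bu$ has projective terms and $\fG^\bu$ has
flat cotorsion terms. By (A) and~(B), either of these two complexes can
be prescribed. By~\cn{v}, the induced map
$\Hom^\bu(\fG^\bu,\fC^\bu)\to\Hom^\bu(\fP^\bu,\fC^\bu)$ is a
quasi-isomorphism. Therefore $\fC^\bu$ is contraacyclic in $\RC^\ct$ if
and only if it is contraacyclic in~$\RC$.

It also follows that the morphism $\fP^\bu\to\fC^\bu$ from~(A)
factorizes up to homotopy through the morphism $\fP^\bu\to\fG^\bu$
from~(B). The cone of $\fG^\bu\to\fC^\bu$ is contraacyclic by the
octahedral axiom. So $\Hot(\RC_\fl^\ct)\to\sD^\bctr(\RC^\ct)$ is an
equivalence. Its composition with the functor to $\sD^\bctr(\RC)$ is an
equivalence by the first two lines, which finishes the proof.
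\end{proof}

\begin{qst}
In the ring of Theorem~\ref{GL-fails}, the quotients $\fI_n/\fI_{n+1}$
have large sets of generators by construction. Does
Theorem~\ref{coherent} remain true if, instead of coherence, one only
assumes that all the right modules $\fI_n/\fI_{n+1}$ are finitely
generated?
\end{qst}

\end{document}
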